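\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak commensurability in positive characteristic]
{Weakly commensurable arithmetic groups and finiteness of algebraic hulls in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that weakly commensurable Zariski dense subgroups of simple algebraic groups in characteristic $p$ have trace fields with the same perfect closure.

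As an application, we settle the commensurability problem of Prasad and Rapinchuk over global function fields, for every $p$. Weakly commensurable $S$-arithmetic groups of the same type, other than $A_n$ $(n\geq2)$, $D_{2n+1}$ and $E_6$, are commensurable up to a Frobenius twist. In the remaining types there are finitely many classes.

For arbitrary finitely generated Zariski dense subgroups in characteristic $2$, we prove the analogue of their finiteness conjecture, for all types and all transcendence degrees. For trace fields of transcendence degree one we prove it in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a simple algebraic group of adjoint type over $F$. We give $G$ its split structure over $\FF_p$, so that $\Aut(F)$ acts on $G(F)$. Call a subgroup of $G(F)$ \emph{admissible} if it is Zariski dense and lies in $G(L)$ for some finitely generated field $L$. For $\gamma\in G(F)$, let
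\[
\Lambda(\gamma)\subset F^*\otimes_\Z\Q
\]
be the $\Q$-span of the eigenvalues of $\Ad\gamma$. It is non-zero exactly when $\gamma$ has infinite order.

Elements $\gamma_1\in G_1(F)$ and $\gamma_2\in G_2(F)$ are \emph{partners} if $\Lambda(\gamma_1)\cap\Lambda(\gamma_2)\neq0$. Subgroups $\Gamma_i\subset G_i(F)$, $i=1,2$, are \emph{weakly commensurable} if every element of infinite order in either group has a partner in the other. This agrees with the definition of Prasad and Rapinchuk \cite{PR1}, since every element has a semisimple power whose eigenvalues generate a torsion-free group.

Let $K\subset F$ be a global function field, $\G$ a $K$-form of $G$, and $S$ a finite non-empty set of places of $K$ at each of which $\G$ is isotropic. A subgroup of $\G(K)$ is \emph{$(\G,K,S)$-arithmetic} if it is commensurable with the group $\G(\mathcal O_S)$ of $S$-integral points. Such a group is admissible.

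The central problem of \cite{PR1} is to decide when weakly commensurable arithmetic groups are commensurable. In characteristic $p$ one has to allow for the automorphism $x\mapsto x^p$ of $F$. It preserves each $\Lambda(\gamma)$, and carries an arithmetic group over $K$ to one over $K^p$. We call the image of a group under an integral power of this automorphism a \emph{Frobenius twist}.

\begin{theorem}\label{arith}
For $i=1,2$, let $\Gamma_i$ be $(\G_i,K_i,S_i)$-arithmetic, and suppose that $\Gamma_1$ and $\Gamma_2$ are weakly commensurable. After replacing $\Gamma_2$ by a Frobenius twist, we have $K_1=K_2=:K$ and $S_1=S_2$, and the following hold.
\begin{enumerate}
\item If the types are equal, there is a Galois equivariant identification of the Dynkin diagrams under which $\G_1$ and $\G_2$ have the same Tits index over $K$ and over every $K_v$. Given $\G_1$, there are finitely many possibilities for $\G_2$.
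\item If the common type is not $A_n$ $(n\geq2)$, $D_{2n+1}$ or $E_6$, then $\G_1\simeq\G_2$ over $K$. Any $K$-isomorphism carries $\Gamma_1$ to a group commensurable with $\Gamma_2$.
\item If the types differ, they are $B_n$ and $C_n$ with $n\geq3$, and both groups are split over $K$. Conversely, arithmetic subgroups of the split groups of types $B_n$ and $C_n$, with the same $K$ and $S$, are weakly commensurable.
\end{enumerate}
\end{theorem}

\begin{corollary}
Up to isomorphisms of the ambient groups and Frobenius twists, the arithmetic groups weakly commensurable to a given one form finitely many commensurability classes.
\end{corollary}

We next consider groups which need not be arithmetic. The \emph{perfect trace field} $P_\Gamma$ of an admissible group $\Gamma$ is the perfect closure of $\FF_p(\Tr\Ad\gamma:\gamma\in\Gamma)$. We shall see that $G$ has a unique $P_\Gamma$-structure for which $\Gamma$ consists of rational points. This $P_\Gamma$-group is the \emph{algebraic hull} of $\Gamma$.

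The finiteness conjecture \cite[Conjecture 6.1]{R}, formulated in characteristic zero, predicts that the finitely generated Zariski dense groups weakly commensurable to a given one have only finitely many hulls. We prove:

\begin{theorem}\label{finite}
Let $\Gamma_1$ be a finitely generated admissible group, and put $P=P_{\Gamma_1}$. Assume that $p=2$, or that $P$ has transcendence degree one over $\FF_p$. Then the hulls of the finitely generated admissible groups weakly commensurable to $\Gamma_1$ fall into finitely many $P$-isomorphism classes.
\end{theorem}

\begin{remark}
Over number fields, the counterpart of Theorem \ref{arith} is due to Prasad and Rapinchuk \cite{PR1,PR2}. Type $D_4$ was completed by Garibaldi \cite{Ga}, and the pair $B_n,C_n$ was treated by Garibaldi and Rapinchuk \cite{GR}. The finiteness conjecture is known over number fields and for inner forms of type $A_n$. Chernousov, Rapinchuk and Rapinchuk \cite{CRR} reduce it to a conjecture on forms with good reduction, which is known only for special types and fields.

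These results on weak commensurability all assume characteristic zero. In characteristic $p$, the closest result known to us is the existence of generic elements \cite{PR3}, which we use below. Theorem \ref{finite} needs no hypothesis on good reduction, and includes all the exceptional types.
\end{remark}

\subsection{Trace fields in positive characteristic}
Both theorems rest on the following general statement.

\begin{theorem}\label{trace}
Let $\Gamma_i\subset G_i(F)$, $i=1,2$, be weakly commensurable admissible groups. Then:
\begin{enumerate}
\item $G_1$ and $G_2$ have the same type, or have types $B_n$ and $C_n$;
\item $P_{\Gamma_1}=P_{\Gamma_2}$;
\item each $\Gamma_i$ has a unique algebraic hull over this field.
\end{enumerate}
\end{theorem}

Unlike in characteristic zero, the trace fields themselves can differ, even up to Frobenius twist. For instance, the images in $PGL_3$ of $SL_3(\FF_p[s,t])$ and $SL_3(\FF_p[s^p,t])$ are weakly commensurable, since each contains a Frobenius twist of the other. Their trace fields are $\FF_p(s,t)$ and $\FF_p(s^p,t)$. This is why hulls are compared over $P$.

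\section{Proof of Theorem \ref{trace}}

\subsection{Generic elements}
Let $r$ be the rank of $G$ and $W$ its Weyl group. Call $\gamma\in G(F)$ \emph{full} if $\dim\Lambda(\gamma)=r$. A full element is regular semisimple and generates a dense subgroup of a maximal torus $T_\gamma$. Evaluation at $\gamma$ identifies $X^*(T_\gamma)\otimes\Q$ with $\Lambda(\gamma)$. We thus obtain a root system $\Phi(\gamma)\subset\Lambda(\gamma)$, with Weyl group $W(\gamma)$.

Suppose $\gamma$ is a rational point of a form of $G$ over $L\subset F$. Then $\Aut(F/L)$ preserves $\Lambda(\gamma)$. If $\gamma$ is full, this is the Galois action on the characters of the $L$-torus $T_\gamma$. Modulo $W(\gamma)$, it is the action on the Dynkin diagram. We say that a full element $\gamma$ is \emph{generic over $L$} if every element of $W(\gamma)$ is induced by an element of $\Aut(F/L)$.

An extension of bounded degree of a finitely generated field $L$ contains boundedly many roots of unity. Hence the elements of finite order in $G(L)$ have bounded order, and are not Zariski dense.

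It follows that an admissible group $\Gamma$ is the union of its finitely generated Zariski dense subgroups. Indeed, take a finitely generated subgroup whose closure has maximal dimension. This dimension is positive. The identity component of the closure does not change when generators are added, so it is normalized by $\Gamma$ and equals $G$.

\begin{theorem}[{\cite[Theorems 1 and 2]{PR3}}]\label{generic}
Let $L$ be a finitely generated field of any characteristic, and $\Gamma\subset G(L)$ a finitely generated Zariski dense subgroup. The regular semisimple elements of $\Gamma$ whose maximal torus has Galois group $W$ over $L$ form a non-empty set, open in the profinite topology.
\end{theorem}

If such an element has infinite order, the kernel of evaluation on the rational character group is a proper $W$-stable subspace, and so is zero. Thus $\Gamma$ contains a coset of a subgroup of finite index, each element of which either has finite order or is generic over $L$. We call it a \emph{generic coset}. It is Zariski dense, so it contains generic elements.

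The next lemma is a form of the isogeny theorem of \cite{PR1}; see also \cite{PiR}.

\begin{lemma}\label{match}
Let $\Gamma_i\subset G_i(L)$ be weakly commensurable admissible groups, with $L$ finitely generated. Let $\gamma_1\in\Gamma_1$ be generic over $L$, and $\gamma_2\in\Gamma_2$ a partner. Then $\gamma_2$ is full, and
\[
\Lambda(\gamma_1)=\Lambda(\gamma_2),\qquad W(\gamma_1)=W(\gamma_2).
\]
Moreover, $\Phi(\gamma_2)$ is obtained from $\Phi(\gamma_1)$ by scaling each Weyl orbit by a positive rational number.
\end{lemma}

\begin{proof}
The space $\Lambda(\gamma_1)$ is irreducible under $\Aut(F/L)$, so it lies in $\Lambda(\gamma_2)$. Interchanging the two groups shows that their ranks are equal. Hence the spaces are equal and $\gamma_2$ is full.

As $G_2$ is split over $L$, the group $\Aut(F/L)$ acts through $W(\gamma_2)$. Thus $W(\gamma_1)\subset W(\gamma_2)$, and by symmetry the two Weyl groups have the same order. The last assertion holds because the reflections determine the root lines.
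\end{proof}

\subsection{A lemma on the adjoint representation}
Let $T\subset G$ be the standard maximal torus, and let $\ft\subset\g$ be the Lie algebras. Write $e_\alpha$ for the Chevalley root vectors and $h_\alpha=[e_\alpha,e_{-\alpha}]$. In the simply laced types all roots count as short.

Let $V$ be the irreducible representation whose highest weight is the dominant short root. Its non-zero weights are the short roots. They have multiplicity one and generate $X^*(T)$. By the \emph{special case} we mean that $p=2$ and $G$ has type $B_n$, $n\geq1$; this includes $A_1$ and $C_2$.

\begin{lemma}\label{sub}
Outside the special case, every non-zero $G$-submodule of $\g$ contains $e_\alpha$ and $h_\alpha$ for all short $\alpha$, and these $h_\alpha$ are non-zero. If $p=2$, they span a space of dimension at least two. The map $G\to GL(V)$ is a closed immersion.
\end{lemma}

\begin{proof}
A submodule is a sum of weight spaces and is stable under $W$ and $\operatorname{ad}\g$. A submodule contained in $\ft$ is killed by all $d\alpha$, and so is zero as $G$ is adjoint. Thus a non-zero submodule contains a root vector. If $\beta,\alpha$ are adjacent simple roots, long and short respectively, then $\alpha+\beta$ is short and $[e_\alpha,e_\beta]=\pm e_{\alpha+\beta}$. So the submodule contains all short root vectors, and their $h_\alpha$.

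For $p$ odd, $d\alpha(h_\alpha)=2\neq0$. For $p=2$, the short roots contain a system of type $A_2$, whose Cartan matrix is invertible modulo $2$.

Finally, the kernel of $G\to GL(V)$ is infinitesimal. Its Lie algebra is a submodule meeting $\ft$ trivially, and hence is zero.
\end{proof}

\subsection{Proof of Theorem \ref{trace}}
Part (1) follows from Lemma \ref{match}. For (2) we prove the following stronger statement.

\smallskip
$(*)$ \emph{If $f\in\FF_p[G_1]$ is non-constant and invariant under $\Aut(G_1)$, then $f(\Gamma_1)\subset P_{\Gamma_2}$.}
\smallskip

Since $P_{\Gamma_2}$ is perfect, it is the fixed field of $\Aut(F/P_{\Gamma_2})$. Fix $\sigma$ in this group, and take $L,\gamma_1,\gamma_2$ as in Lemma \ref{match}. For every $n$, the automorphism $\sigma$ fixes
\[
\Tr\Ad\gamma_2^n=r+\sum_\alpha\alpha(\gamma_2)^n .
\]
The values $\alpha(\gamma_2)$ are distinct, so $\sigma$ permutes them, by linear independence of characters. Thus $\sigma$ induces an automorphism of $\Phi(\gamma_2)$. It preserves root lengths, so by Lemma \ref{match} it also induces an automorphism $s$ of $\Phi(\gamma_1)$. This means that
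\[
\sigma(\alpha(\gamma_1))=\zeta_\alpha\cdot(s\alpha)(\gamma_1)
\]
for some roots of unity $\zeta_\alpha$.

We now bound these roots of unity and pass to a connected component of a joint Zariski closure, as in \cite[\S2]{KPR}. The $\zeta_\alpha$ have degree at most $|W|^2$ over the finitely generated field $L\cdot\sigma(L)$. So they are killed by an integer $N$ independent of $\gamma_1$. Then $\sigma(\gamma_1)^N$ and $\gamma_1^N$ are conjugate under $\Aut(G_1)$. Enlarge $N$ so that it also kills the elements of finite order in $G_1(L)$.

Let $\Gamma\subset\Gamma_1$ be finitely generated and Zariski dense, and let $\Delta\subset G_1\times G_1$ be the closure of $\{(\gamma,\sigma\gamma):\gamma\in\Gamma\}$. Using a generic coset, we see that
\begin{equation}\label{power}
f(x^N)=f(y^N)
\end{equation}
holds for all $(x,y)$ in some connected component of $\Delta$.

Both projections of $\Delta^0$ are surjective, and $G_1(F)$ is simple as an abstract group. So either $\Delta=G_1\times G_1$, or the first projection is bijective on $\Delta(F)$. The $N$-th powers include all semisimple elements, so \eqref{power} excludes the first alternative.

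Hence $\Delta$ is connected, and the $N$-th powers are dense in it. Therefore $f(x)=f(y)$ on $\Delta$, that is, $\sigma$ fixes $f(\Gamma)$. This proves $(*)$, and (2) follows by symmetry.

For (3) we use the argument of Vinberg \cite{V}, applied to $V$. Let $\Gamma\subset G(F)$ be admissible, and put $K=\FF_p(\Tr_V\gamma:\gamma\in\Gamma)$. By $(*)$ with $\Gamma_1=\Gamma_2=\Gamma$, we have $K\subset P_\Gamma$. By Burnside's theorem and the non-degeneracy of the trace form, the $K$-span of $\Gamma$ is a $K$-form of $\End V$. The closure of $\Gamma$ in its unit group is a $K$-form of the image of $G$.

Outside the special case this is a $K$-form of $G$, by Lemma \ref{sub}. In particular, $P_\Gamma$ is then the perfect closure of $K$.

In the special case the image of $G$ is $Sp_{2n}$. Its forms over the perfect field $P_\Gamma$ are split, since $\operatorname{Br}(P_\Gamma)[2]=0$. The isogeny $G\to Sp_{2n}$ is bijective on points over perfect fields, so $\Gamma$ is conjugate into $G(P_\Gamma)$.

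Uniqueness of the hull follows from Zariski density. \qed

\begin{corollary}\label{overP}
In the situation of Theorem \ref{trace}, put $P=P_{\Gamma_1}$. In the simply laced types, the Dynkin diagrams of the two hulls are Galois equivariantly isomorphic. In all types, the conclusions of Lemma \ref{match} hold for every $\gamma_1\in\Gamma_1$ generic over $P$.
\end{corollary}

\begin{proof}
In the simply laced types, Lemma \ref{match} gives a pair with $\Phi(\gamma_2)=c\,\Phi(\gamma_1)$. Multiplication by $c$ commutes with $\Aut(F/P)$, which proves the first assertion. In the other types the diagrams have no automorphisms.

Now let $\gamma_1$ be generic over $P$, with partner $\gamma_2$. Irreducibility gives $\Lambda(\gamma_1)=\Lambda(\gamma_2)$. An element of $\Aut(F/P)$ acting through $W(\gamma_1)$ is trivial on both diagrams, and so acts through $W(\gamma_2)$. We conclude as before.
\end{proof}

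\section{Proof of Theorem \ref{arith}}

In this section $K$ is a global function field. We write $\Gal_K$ for its absolute Galois group and $\Gal_v$ for a decomposition group at $v$.

\subsection{Galois cohomology and Tits indices}
For a connected reductive $K$-group $M$, let $\pi_1(M)$ be the cocharacter lattice modulo the coroots. We use the following results of Harder and Kottwitz, which hold for every $p$ (see \cite{H,BK}).
\begin{itemize}
\item There are functorial bijections $H^1(K_v,M)\simeq(\pi_1(M)_{\Gal_v})_{\rm tors}$, for any connected reductive $K_v$-group $M$.
\item A family in $\bigoplus_vH^1(K_v,M)$ comes from $H^1(K,M)$ if and only if its sum in $\pi_1(M)_{\Gal_K}$ vanishes.
\item If $M$ is adjoint, then $H^1(K,M)\to\prod_vH^1(K_v,M)$ is injective.
\end{itemize}

Let $\G_0$ be a quasi-split $K$-form of $G$, and put $\pi=\pi_1(\G_0)$. A form $\G$, with an equivariant identification of its Dynkin diagram with that of $\G_0$, defines a class in $H^1(K,\G_0)$. This class is determined by its local invariants $t_v(\G)\in\pi_{\Gal_v}$, almost all of which vanish.

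\begin{lemma}\label{index}
The Tits index of $\G$ over $K_v$ determines the subgroup generated by $t_v(\G)$. In particular, $t_v(\G)=0$ if and only if $\G$ is quasi-split at $v$. The local Tits indices together determine the Tits index over $K$.
\end{lemma}

\begin{proof}
The group $\G$ has a parabolic subgroup of a given Galois stable type exactly when its class comes from the corresponding Levi subgroup $M$ of $\G_0$.

Consider a vertex $\alpha$ fixed by $\Gal_v$, with fundamental weight $\lambda$, and let $M$ be obtained by omitting $\alpha$. The torsion subgroup of $\pi_1(M)_{\Gal_v}$ is the kernel of the $\Q$-valued function $\lambda$. Since $\langle\lambda,\alpha^\vee\rangle=1$, its image in $\pi_{\Gal_v}$ is the kernel of $\lambda:\pi_{\Gal_v}\to\Q/\Z$. So $\alpha$ is distinguished if and only if $\lambda(t_v(\G))=0$.

Every non-trivial character of $\pi$ is given by a unique minuscule fundamental weight. If the character is $\Gal_v$-invariant, so is the weight. Hence the index determines the annihilator of $t_v(\G)$, which proves the first assertion.

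Now let $M$ be a standard Levi subgroup over $K$, and suppose that the class of $\G$ comes from $M$ at every place. Choose local lifts, almost all trivial. The kernel of $\pi_1(M)\to\pi$ has finite index, and has a basis of simple coroots permuted by $\Gal_K$. Therefore the kernel of $\pi_1(M)_{\Gal_K}\to\pi_{\Gal_K}$ is torsion-free. The sum of the lifts is a torsion element of this kernel, so it vanishes. The lifts thus come from a class in $H^1(K,M)$, whose image is the class of $\G$.
\end{proof}

\subsection{Two approximation lemmas}

\begin{lemma}\label{field}
Let $\Gamma\subset\G(K)$ be admissible. Suppose that it contains the image of a subgroup of $\widetilde\G(K)$ with open closure in $\widetilde\G(\mathbb A_K^S)$, where $\widetilde\G$ is the simply connected cover and $S$ is finite. Then $P_\Gamma$ is the perfect closure of $K$.
\end{lemma}

\begin{proof}
Put $f=\Tr\Ad$. The field $k$ generated by $f(\Gamma)$ is infinite, so $K/k$ is finite. If this extension is not purely inseparable, there are distinct places $v,w\notin S$ with the same restriction to $k$. Choose $\gamma_n\in\Gamma$ tending to $1$ at $v$, and at $w$ to some $g$ with $f(g)\neq f(1)$. Then the sequence $f(\gamma_n)-f(1)$ in $k$ tends to zero at $v$ but not at $w$, a contradiction.
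\end{proof}

The following construction is from \cite[\S3]{PR1}.

\begin{lemma}\label{tori}
Let $\Sigma$ be a finite set of places. There are finitely many places $w\notin\Sigma$, and maximal tori $T_w\subset\G_{K_w}$, with the following property. If a maximal $K$-torus $T$ is $\G(K_w)$-conjugate to $T_w$ for each $w$, then $T$ is anisotropic, and every element of $T(K)$ of infinite order is generic over $K$.
\end{lemma}

\begin{proof}
Let $L/K$ be a finite Galois extension splitting $\G$. For each conjugacy class of $W$, choose a different place $w\notin\Sigma$ that splits completely in $L$, an embedding $L\subset K_w$, and an unramified maximal torus $T_w$ with Frobenius in that class. The Galois group of $T$ over $L$ is a subgroup of $W$ meeting every conjugacy class, so it is $W$.
\end{proof}

\subsection{Proof of Theorem \ref{arith}}
By strong approximation \cite{P}, Lemma \ref{field} applies to both groups. By Theorem \ref{trace}, $K_1$ and $K_2$ have the same perfect closure. Since $[K_2:K_2^p]=p$, it follows that $K_1=K_2^{p^e}$ for some $e\in\Z$. After a Frobenius twist we may assume that $K_1=K_2=K$.

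Let $\Sigma$ be any finite set of places containing $S_1$, $S_2$ and the places where $\G_1$ or $\G_2$ is not quasi-split. The variety of maximal tori of $\G_1$ is smooth and rational \cite[XIV, 6.1]{SGA}, and the $\G_1(K_v)$-orbits on its $K_v$-points are open. By weak approximation, there is a maximal $K$-torus $T_1\subset\G_1$ as in Lemma \ref{tori} which contains a maximal $K_v$-split torus for every $v\in\Sigma$.

As $T_1$ is anisotropic over $K$, the group $T_1(\mathcal O_{S_1})$ is cocompact in $\prod_{v\in S_1}T_1(K_v)$. Given $v_0\in S_1$, we can therefore find $\gamma_1\in T_1(K)\cap\Gamma_1$ with an eigenvalue which is not a unit at some place above $v_0$. This element is generic over $K$.

Let $\gamma_2\in\Gamma_2$ be a partner, and put $T_2=T_{\gamma_2}$. By Corollary \ref{overP}, $\Lambda(\gamma_1)=\Lambda(\gamma_2)$. So $\gamma_2$ also has a non-unit eigenvalue above $v_0$, and $v_0\in S_2$.

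The tori $T_1$ and $T_2$ are $K$-isogenous. Hence the $K_v$-rank of $\G_2$ is at least that of $\G_1$ for $v\in\Sigma$. By symmetry, and since $\Sigma$ can be enlarged, $S_1=S_2$ and the two groups have the same rank at every place. In particular, $T_2$ contains a maximal $K_v$-split torus of $\G_2$ for each $v\in\Sigma$. We consider three cases.

\subsubsection{Simply laced types}
Here $\Phi(\gamma_2)=c\,\Phi(\gamma_1)$. This equivariant isomorphism of root systems induces an identification of the Dynkin diagrams which does not depend on a choice of base.

For $v\in\Sigma$, the Tits index of $\G_i$ over $K_v$ can be read off from the action of $\Gal_v$ on $\Phi(\gamma_i)$, because $T_i$ contains a maximal split torus. So the indices agree under our identification. At $v\notin\Sigma$ both groups are quasi-split. By Lemma \ref{index}, the indices over $K$ agree, and
\[
\langle t_v(\G_1)\rangle=\langle t_v(\G_2)\rangle\quad\text{for all }v.
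\]
This leaves finitely many possibilities for $\G_2$. Outside the types $A_n$ $(n\geq2)$, $D_{2n+1}$ and $E_6$, the group $\pi$ is killed by $2$. The invariants are then equal, and $\G_1\simeq\G_2$.

\subsubsection{Equal types with two root lengths}
Here $\G_0$ is split and $|\pi|\leq2$. So the $K_v$-rank determines $t_v$, and $\G_1\simeq\G_2$.

\subsubsection{Different types}
By Theorem \ref{trace}, the types are $B_n$ and $C_n$ with $n\geq3$. Their non-split forms over $K_v$ have ranks $n-1$ and $\lfloor n/2\rfloor$, which differ. So both groups are split at every place, and hence over $K$.

Conversely, suppose that both are split. Every continuous homomorphism $\Gal_K\to W$ is the type of a maximal torus of a split group with Weyl group $W$ \cite{Gi,Rag}. So each maximal $K$-torus of either group is $K$-isogenous to one in the other. Given $\gamma$ in one of the arithmetic groups, some power of $\gamma$ lies in a maximal $K$-torus. The isogeny carries a further power into the other arithmetic group, and preserves $\Lambda(\gamma)$. \qed

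\section{Proof of Theorem \ref{finite}}

Throughout this section $\Gamma_2$ and $\Gamma_3$ denote finitely generated admissible groups weakly commensurable to $\Gamma_1$. We write $\G_i$ for the hull of $\Gamma_i$ over $P$.

\subsection{Transcendence degree one}
The group $\Gamma_1$ is defined over a global function field. We use Pink's strong approximation theorem \cite[Theorem 0.2]{Pi}, applied to a minimal quasi-model. It provides a global function field $E$, an adjoint $E$-group $H$, a purely inseparable isogeny $\varphi:H_F\to G_1$ with $\Gamma_1\subset\varphi(H(E))$, and a finite set $S$ of places, with the following property. The commutators of $\varphi^{-1}(\Gamma_1)$, lifted to $\widetilde H(E)$, generate a group with open closure in $\widetilde H(\mathbb A_E^S)$.

The isogeny preserves the spaces $\Lambda(\gamma)$, so we may replace $\Gamma_1$ by $\varphi^{-1}(\Gamma_1)$. By Lemma \ref{field}, $P$ is the perfect closure of $E$. Enlarge $S$ so that $H$ is quasi-split outside $S$.

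Over a local field, the regular semisimple elements whose torus is conjugate to a given one form an open set meeting every neighbourhood of $1$. Let $v\notin S$. Using Lemma \ref{tori}, and avoiding the proper closed set containing the elements of finite order, we find $\gamma_1\in\Gamma_1$ generic over $E$ whose torus contains a maximal $E_v$-split torus.

Each $\Gamma_2$ lies in the rational points of a model of $\G_2$ over $E^{1/p^a}$, for all large $a$. By Corollary \ref{overP}, the torus of a partner of $\gamma_1$ has the same rank at $v$ as $H$. By the same corollary, this is the rank at $v$ of the quasi-split inner form of the model, and that form is determined by $H$ and the type. So the model is quasi-split outside $S$.

By Section 3.1, there are at most $|\pi|^{|S|}$ such forms of each type over $E^{1/p^a}$. This bound does not depend on $a$, so it also bounds the number of hulls over $P$.

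\medskip
From now on, $p=2$ and $P$ has transcendence degree at least two. Over a perfect field of characteristic $2$, the Brauer group has no $2$-torsion and quadratic forms of dimension at least three are isotropic. So all forms of types $A_1$, $B_n$, $C_n$ and $G_2$ are split. By Theorem \ref{trace}, we may therefore assume that all our groups lie in one group $G$, which is simply laced of rank at least two or of type $F_4$.

\subsection{Algebraically independent eigenvalues}
Put $K=\FF_2(\Tr_V\gamma:\gamma\in\Gamma_1)$. By the proof of Theorem \ref{trace}(3), $P$ is the perfect closure of $K$. After applying an automorphism of $G$, we may assume that $\Gamma_1\subset G(L)$, with $L/K$ finite and separable.

\begin{lemma}\label{indep}
There is $\gamma\in\Gamma_1$, generic over $P$, such that $\alpha(\gamma)$ and $\beta(\gamma)$ are algebraically independent over $\FF_2$ for all roots $\alpha\neq\pm\beta$.
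\end{lemma}

\begin{proof}
Let $\gamma$ be generic over $L$. For $0\neq x\in\Lambda(\gamma)$, the elements of $\Lambda(\gamma)$ algebraic over $\FF_2(x)$ form a subspace. Two such subspaces are equal or meet trivially, and $W(\gamma)$ permutes them. One of dimension at least two meets every reflecting hyperplane, so it is $W(\gamma)$-stable and equals $\Lambda(\gamma)$. It thus suffices to find a generic $\gamma$ whose eigenvalues generate a field of transcendence degree at least two. Suppose there is none.

Put $\Omega=\Omega^1_{K/\FF_2}\otimes_KF$. It has dimension at least two, and is spanned by the $d\Tr_V\gamma$. Let $A=F\oplus\Omega$, with $\Omega^2=0$. The homomorphism $L\to A$, $a\mapsto a+da$, embeds $\Gamma_1$ in the algebraic group
\[
G(A)=(\g\otimes\Omega)\rtimes G(F).
\]
Let $\Delta$ be the closure of the image. Put $N=\Delta\cap(\g\otimes\Omega)$ and $N_0=N\cap\Delta^0$. These additive groups are stable under $G$. After conjugating $\Delta$ in $G(A)$, we may assume that $T\subset\Delta^0$.

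An element of $G(A)$ has a characteristic polynomial on $V\otimes A$. Consider the condition that the $\Omega$-components of its coefficients span a space of dimension at most one. This condition is closed and invariant under conjugation. By our assumption it holds on a generic coset of $\Gamma_1\cap\Delta^0$, and hence on all of $\Delta^0$.

Let $\operatorname{pr}:\g\otimes\Omega\to\ft\otimes\Omega$ be the projection along the root spaces. For $n\in N_0$ and general $t\in T$, the element $nt$ is conjugate to $\operatorname{pr}(n)t\in T(A)$. The short roots take distinct values at $t$ and generate $X^*(T)$. So the condition says that the tensor $\operatorname{pr}(n)$ has rank at most one.

An additive group of tensors of rank at most one lies in $h\otimes\Omega$ for some $h\in\ft$, or in $\ft\otimes\omega$ for some $\omega\in\Omega$. Contracting the span of $N_0$ with a linear form on $\Omega$ gives a submodule of $\g$. By Lemma \ref{sub}, the first alternative therefore forces $N_0=0$, and the second forces $N_0\subset\g\otimes\omega$. In either case $N_0\subset\g\otimes\omega$ for some $\omega$.

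The connected group $G$ acts trivially on the finite group $N/N_0$, and $\g^G=0$. Hence $N\subset\g\otimes\omega$ as well. The $\Delta$-conjugates of $NT$ are dense in $\Delta$. So the $\Omega$-component of the trace lies in $F\omega$ on all of $\Delta$. This gives $\Omega=F\omega$, a contradiction.
\end{proof}

We fix such an element $\gamma$ for the rest of the proof.

\subsection{Reduction along divisors}

\begin{lemma}\label{dense}
Let $H\subset G$ be a reduced closed subgroup of positive dimension. If $H$ and $G$ span the same subalgebra of $\End\g$, then $H=G$.
\end{lemma}

\begin{proof}
The space $\operatorname{Lie}H$ is a non-zero submodule. Suppose it contains all root spaces. Then it has codimension less than $r$, by Lemma \ref{sub}. But if $H\neq G$, the torus $T$ acts on $G/H$ with finite kernel, so $\dim G/H\geq r$. Thus $H=G$.

Otherwise $G$ has type $F_4$ and $\operatorname{Lie}H$ contains no long root space. Its intersection with $\ft$ lies in the two dimensional common kernel of the long roots. By Lemma \ref{sub}, $\operatorname{Lie}H$ is then a minimal submodule, of dimension $26$. So $H^0$ has no proper non-trivial connected closed subgroup normal in $H$. As $H^0$ is not commutative, it is semisimple, with simple factors of equal dimension. No divisor of $26$ is the dimension of a simple group, so this case does not occur.
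\end{proof}

Let $\overline P$ be the algebraic closure of $P$ in $F$, and identify $\Gal(\overline P/P)$ with $\Gal_K$. Let $K'/K$ be the finite Galois extension cut out by the action on $\Lambda(\gamma)$. Choose a regular finitely generated $\FF_2$-algebra $R$ with fraction field $K$. By a \emph{divisorial valuation ring} we mean a valuation ring $O$ of $\overline P$ lying over the local ring of a prime divisor of $R$. Its residue field $\kappa$ is algebraically closed.

After localizing $R$, we may assume that its integral closure $R'$ in $K'$ is \'etale over $R$, and that for every divisorial $O$:
\begin{enumerate}
\item[(a)] $\Gamma_1\subset G(O)$;
\item[(b)] the reduction of $\alpha(\gamma)$ is algebraic over $\FF_2$ for at most one pair of roots $\pm\alpha$;
\item[(c)] the reduction of $\Gamma_1$ is Zariski dense in $G(\kappa)$.
\end{enumerate}
For (b), two algebraically independent functions define a generically flat map to the affine plane, and such a map contracts only finitely many divisors to points. For (c), the reduction is infinite by (b). Finitely many elements of $\Gamma_1$ form a basis of the span of $G$ in $\End\g$, and they stay independent modulo almost all divisors. So Lemma \ref{dense} applies over $\kappa$.

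The ring $R$ depends only on $\Gamma_1$ and $\gamma$.

\begin{lemma}\label{reduce}
For every $\Gamma_2$ and every divisorial $O$, there is a $\overline P$-isomorphism $j:\G_2\to G$ such that $j(\Gamma_2)$ lies in $G(O)$ and has Zariski dense reduction.

Let $D\supset I$ be the decomposition and inertia groups of $O$ over $P$. For any such $j$ and any $\tau\in D$, the automorphism $a_\tau=j\circ({}^\tau\!j)^{-1}$ lies in $\Aut(G)(O)$. It reduces to the identity if $\tau\in I$.
\end{lemma}

\begin{proof}
Split $\G_2$ over $\overline P$, so that $\Gamma_2$ has entries in a finite extension of $K$. This field is discretely valued by $O$. By (a) and Lemma \ref{match}, $\Tr_V$ takes values in $O$ on a generic coset of $\Gamma_2$. The coset spans $\End V$, so the corresponding subgroup of finite index lies in a lattice of $\End V$. Hence $\Gamma_2$ is bounded.

By the Bruhat--Tits fixed point theorem \cite{BT}, $\Gamma_2$ fixes the barycentre of a facet in the building of the split group $G$. After a finite ramified extension, this point is conjugate to the standard special vertex (compare \cite[Lemma 2.4]{L}). So we may assume that $\Gamma_2\subset G(O)$.

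Let $H$ be the closure of the reduction of $\Gamma_2$. Choose a finitely generated field $k\subset\kappa$ containing the residue field of the divisor and the entries of both reduced groups. Enlarge it so that $H^0$ is defined over $k$ and has a $k$-split maximal torus. By (c), there is $\delta_1\in\Gamma_1$ whose reduction $\bar\delta_1$ is generic over $k$.

Reduction identifies $\Lambda(\delta_1)$ with $\Lambda(\bar\delta_1)$, and every element of $\Aut(\kappa/k)$ lifts to $D$. So $\Lambda(\delta_1)$ is irreducible under $D$, and a partner $\delta_2\in\Gamma_2$ satisfies $\Lambda(\delta_2)=\Lambda(\delta_1)$. Reducing, we obtain $\Lambda(\bar\delta_2)=\Lambda(\bar\delta_1)$.

Thus $\bar\delta_2$ is full, and its torus lies in $H^0$. The Galois group of this torus over $k$ has order $|W|$. By the choice of $k$, it is contained in the Weyl group of $H^0$. Hence every root of $G$ is a root of $H^0$, and $H=G$.

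The automorphism $a_\tau$ takes $\tau(j\delta)$ to $j\delta$ for all $\delta\in\Gamma_2$. By the Cartan decomposition, write $a_\tau=k_1tk_2$, with $k_1,k_2\in\Aut(G)(O)$ and $t\in T(\overline P)$. Then $G(O)\cap t^{-1}G(O)t$ has dense reduction. This reduction preserves the filtration of $V$ defined by the valuations of the weights at $t$. As $V$ is irreducible, $t\in T(O)$. Finally, if $\tau\in I$, the reduction of $a_\tau$ fixes a dense subgroup pointwise, and so is the identity.
\end{proof}

\subsection{End of the proof}
For each $\Gamma_2$ choose a partner $\gamma_2$ of $\gamma$. By Corollary \ref{overP}, $\Phi(\gamma_2)$ is a root system in $\Lambda(\gamma)$ with Weyl group $W(\gamma)$. Up to scaling there are at most two such systems. It therefore suffices to fix $\Gamma_2$, and to bound the hulls of those $\Gamma_3$ for which $\Phi(\gamma_3)$ is proportional to $\Phi(\gamma_2)$.

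Put $T_i=T_{\gamma_i}\subset\G_i$. The proportionality gives a $P$-isomorphism $T_2\simeq T_3$ preserving the roots. Extend it to a $\overline P$-isomorphism $\psi:\G_2\to\G_3$. Then
\[
\xi_\tau=\psi^{-1}\circ{}^\tau\psi
\]
is a cocycle with values in $T_2(\overline P)$. Its class does not depend on $\psi$, and it determines $\G_3$. We show that these classes lie in a finite set.

\subsubsection{The residue map}
Put $\Pi=\Gal(K'/K)$ and $Y=X_*(T_2)\otimes\Z[1/2]$. The multiplicative group of the perfect closure of $K'$ is $K'^*\otimes\Z[1/2]$. By Hilbert's Theorem 90,
\[
H^1(P,T_2)=H^1(\Pi,Y\otimes K'^*).
\]
Taking divisors and applying Shapiro's lemma gives a map
\[
\partial:H^1(P,T_2)\longrightarrow H^1(\Pi,Y\otimes\operatorname{Div}R')=\bigoplus_vH^1(\Pi_v,Y).
\]
Here $v$ runs over the prime divisors of $R$, and $\Pi_v$ is a decomposition group.

The groups $R'^*$ and $\operatorname{Pic}R'$ are finitely generated \cite[Chapter 2, \S7]{La}. So $\ker\partial$ is a finitely generated $\Z[1/2]$-module. It is killed by $|\Pi|$, and hence is finite (compare \cite{RR}). It remains to prove that $\partial\xi=0$.

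Fix $v$ and a divisorial ring $O$ above it. Let $\pm\alpha$ be the exceptional pair in (b), regarded as roots of $T_2$ and $T_3$. It is stable under $D$. If there is no such pair, read the argument below with $M=T$, $u_i=1$ and $\alpha^\vee=0$.

\subsubsection{Choice of the cocycle}
For $i=2,3$, choose root preserving $\overline P$-isomorphisms $\epsilon_i:T_i\to T$, compatible with $T_2\simeq T_3$, under which $\alpha$ is a simple root. Let $MU'$ be the standard parabolic subgroup whose Levi factor $M$ has roots $\pm\alpha$. Let $U_\alpha$ be the root subgroup and $M'$ the derived group of $M$.

We claim that the isomorphisms $j_i$ of Lemma \ref{reduce} can be chosen so that
\begin{equation}\label{adapt}
\psi_i:=u_i\circ j_i\ \text{ restricts to }\epsilon_i\text{ on }T_i,\quad\text{for some }u_i\in U_\alpha(\overline P).
\end{equation}
Here elements of $G$ act by conjugation. By the Iwasawa decomposition, after changing $j_i$ by an element of $\Aut(G)(O)$, there are $u_i\in U_\alpha(\overline P)$ and $u'\in U'(\overline P)$ such that $u_iu'\circ j_i$ restricts to $\epsilon_i$. Then
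\[
j_i(\gamma_i)=u'^{-1}mu',\qquad m=u_i^{-1}\epsilon_i(\gamma_i)u_i .
\]
The left side is integral, so $m\in M(O)$ and $m^{-1}u'^{-1}mu'\in U'(O)$.

The group $U'$ has a central filtration by $M$-stable subgroups, whose quotients are vector groups with linear $M$-action. The eigenvalues of $m$ on these quotients are values $\beta(\gamma_i)$ with $\beta\neq\pm\alpha$. By (b), they have transcendental reductions, so $1-m^{-1}$ is invertible over $O$ on each quotient. Induction along the filtration gives $u'\in U'(O)$. Absorbing $u'$ into $j_i$ proves the claim.

Take $\psi=\psi_3^{-1}\psi_2$. For $\tau\in D$, put
\[
b_{i,\tau}=\psi_i\circ({}^\tau\psi_i)^{-1}=u_i\,a_{i,\tau}\,\tau(u_i)^{-1},
\]
with $a_{i,\tau}$ as in Lemma \ref{reduce}. Then $\epsilon_2(\xi_\tau)=b_{3,\tau}b_{2,\tau}^{-1}$. Each $b_{i,\tau}$ preserves $T$ and $\{\pm\alpha\}$, and so normalizes $M'$. Therefore
\[
a_{3,\tau}a_{2,\tau}^{-1}\in M'(\overline P)\,\epsilon_2(\xi_\tau).
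\]
By Lemma \ref{reduce}, the left side lies in $M(O)$, and reduces to $1$ for $\tau\in I$. A character $\chi$ of $T_2$ with $\langle\chi,\alpha^\vee\rangle=0$ extends to $M/M'$. For every such $\chi$ we conclude that
\begin{equation}\label{unit}
\chi(\xi_\tau)\in O^*\ \ (\tau\in D),\qquad\chi(\xi_\tau)\text{ reduces to }1\ \ (\tau\in I).
\end{equation}

\subsubsection{Vanishing of the residue}
Write $\xi_\tau=z^{-1}\eta_\tau\tau(z)$, where $z\in T_2(\overline P)$ and $\eta$ is a cocycle of $\Pi$. Normalize the valuation to have value group $\Z$ on $K$, and hence $\Z[1/2]$ on $P$. It induces a $D$-equivariant map $\val:T_2(\overline P)\to Y\otimes\Q$. The $v$-component of $\partial\xi$ is the class of $\val(\eta)$.

Let $q$ be the projection of $Y\otimes\Q$ onto its quotient by $\Q\alpha^\vee$. Since $R'/R$ is \'etale, $I$ maps trivially to $\Pi$. So for $\tau\in I$ and $\chi$ as in \eqref{unit}, the element $\tau(\chi(z))/\chi(z)$ reduces to $1$. The tame inertia pairing
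\[
I\times(\Q/\Z[1/2])\longrightarrow\kappa^*
\]
has trivial kernel on the right. Hence $\chi(z)$ has valuation in $\Z[1/2]$ for all these $\chi$, that is, $q(\val z)\in q(Y)$. The first part of \eqref{unit} now gives
\[
q(\val\eta_\tau)=q(\val z)-\tau\,q(\val z)\qquad(\tau\in D).
\]
Thus the class of $\val(\eta)$ vanishes in $H^1(\Pi_v,q(Y))$, and so comes from $H^1(\Pi_v,Y\cap\Q\alpha^\vee)$. The module $Y\cap\Q\alpha^\vee$ is zero, or is $\Z[1/2]$ with $\Pi_v$ acting by signs. In either case its first cohomology vanishes. Hence $\partial\xi=0$, and Theorem \ref{finite} follows. \qed

\begin{remark}
For odd $p$ the last module would be $\Z[1/p]$ with an action by signs, whose first cohomology can have order two. This can happen at infinitely many divisors. Our argument therefore does not settle finiteness for odd $p$ in transcendence degree at least two, nor the conjecture in characteristic zero.
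\end{remark}

\end{document}
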